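\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\up}{{\nearrow}}
\newcommand{\dn}{{\searrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fb}{\overline{F}}
\numberwithin{equation}{section}

\begin{document}

\title{Failure rate and density shapes of two-component Weibull mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine every shape that the failure rate of a mixture of two Weibull distributions can take, with no restriction on the five parameters. The failure rate changes monotonicity at most four times, which proves that the list of eight shapes found computationally by Jiang and Murthy in 1998 is complete. For each pair of shape parameters $\beta_1<\beta_2$ we find exactly which shapes occur. In particular, when $\beta_1<1<\beta_2$, four changes are possible if and only if $\sqrt{\beta_2-\beta_1}+\sqrt{1-\beta_1}<\sqrt{\beta_1}$. For the density there are exactly five shapes, one of which has two interior modes in addition to a pole at the origin. The proofs control the sign variation of the relevant derivatives, and also give results on the mean residual life and on Gompertz mixtures.
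\end{abstract}

\section{Introduction}
A population of items is seldom homogeneous. Units come from different production lines, or a few defective ones are hidden among the sound ones, and the observed lifetime distribution is then a mixture. Since the weaker units tend to fail first, the composition of the surviving population changes with time, and its failure rate may bear little resemblance to the failure rates of the subpopulations. The intervals on which it increases or decreases matter for decisions about burn-in and replacement. They also tell us which ageing patterns a given model is able to describe (see Barlow and Proschan~\cite{BP81} or Lai and Xie~\cite{LX06}).

\medskip

Proschan~\cite{Pr63} showed that mixing preserves a decreasing failure rate. An increasing failure rate is not preserved, as illustrated by Vaupel and Yashin~\cite{VY85} and by Gurland and Sethuraman~\cite{GS95}. The behaviour of a mixture near zero and near infinity is understood in considerable generality (see Block et al.~\cite{BLS03}), but the behaviour in between has had to be studied one family at a time. For two components, Block et al.~\cite{BSW03} treated increasing linear failure rates, Block et al.~\cite{BLS05} considered normal distributions, and Block et al.~\cite{BSL15} classified the shapes for Gamma distributions, using a variant of the method of Glaser~\cite{Gl80}.

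\medskip

The mixture of two Weibull distributions is a standard model for heterogeneous lifetime data (see Murthy et al.~\cite{MXJ04}). Jiang and Murthy~\cite{JM98} explored its parameter space computationally and reported eight shapes for the failure rate, with up to four changes of monotonicity. The analytical results are partial. Gupta and Gupta~\cite{GG96} studied ageing properties of Weibull mixtures, Wondmagegnehu~\cite{Wo04} described the failure rate when the two components share a shape parameter larger than one, and Wondmagegnehu et al.~\cite{WNH05} discussed mixtures with an exponential component. As far as we know, it has remained unproved that the eight shapes are the only ones. A numerical search cannot decide this, since further shapes could be confined to small or remote parts of the parameter space.

\medskip

In this paper we prove that the list of Jiang and Murthy is complete. Our main result, Theorem~\ref{thm:main}, is more precise: it gives the exact set of attainable shapes for each pair of shape parameters. We also solve the corresponding problem for the density. Four density shapes are customarily listed for this model, namely decreasing, unimodal, decreasing and then unimodal, and bimodal (see~\cite{MXJ04}). We show that there is a fifth one, and no others.

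\medskip

Section~2 introduces the notation and reduces the problem to the sign variation of an explicit function. Section~3 deals with components whose failure rates are nondecreasing, and Section~4 with the more delicate case where one failure rate decreases and the other increases. The classification is assembled in Section~5. Section~6 is devoted to the density.

\section{Preliminaries}
We consider the lifetime distribution with tail function
\begin{equation}\label{eq:model}
\Fb(t)=p\,e^{-(t/\eta_1)^{\beta_1}}+(1-p)\,e^{-(t/\eta_2)^{\beta_2}},\qquad t>0,
\end{equation}
where $0<p<1$, $\eta_1,\eta_2>0$ and $0<\beta_1<\beta_2$. The case $\beta_1=\beta_2$ is covered in Remark~\ref{rem:equal}. We write $f$ for the density and $h=f/\Fb$ for the failure rate.

\begin{defn}
The \emph{sign variation} of a real analytic function on an interval, not identically zero, is the alternating sequence of signs that it takes from left to right, zeros being ignored. A \emph{downcrossing} is a point where the sign changes from $+$ to $-$. The \emph{shape} of a function is the sign variation of its derivative, written with $\up$ for $+$ and $\dn$ for $-$.
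\end{defn}

It is convenient to use the cumulative hazard $x=(t/\eta_1)^{\beta_1}$ of the first component as the variable, which does not affect shapes. Put
\[
\eps=\frac{\beta_2-\beta_1}{\beta_1}>0,\qquad
a=\frac{\beta_1-1}{\beta_1},\qquad
b=a+\eps=\frac{\beta_2-1}{\beta_1}.
\]
The failure rate of the first component is $h_1=(\beta_1/\eta_1)x^a$. Let $r$ be the ratio of the second failure rate to the first, and $z$ the ratio of the second term in (\ref{eq:model}) to the first. Then
\begin{equation}\label{eq:rz}
r=\Bigl(\frac{x}{x_0}\Bigr)^{\eps},\qquad
z=z_0\exp\Bigl(x-\frac{xr}{1+\eps}\Bigr),
\end{equation}
where $x_0^{-\eps}=(1+\eps)(\eta_1/\eta_2)^{\beta_2}$ and $z_0=(1-p)/p$. The two failure rates cross at $x_0$. For fixed $\beta_1$ and $\beta_2$, the pair $(x_0,z_0)$ can take any value in $(0,\infty)^2$.

A dot will always denote the operator $x\frac{d}{dx}$, that is, differentiation with respect to $\log x$. Define
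\[
y=x(1-r),\qquad u=\frac{\eps r}{1-r}\quad(x\ne x_0),\qquad
q=\frac{z}{1+z},\qquad w=\frac{rz}{1+rz}.
\]
These functions satisfy
\begin{equation}\label{eq:rules}
\begin{gathered}
\dot r=\eps r,\qquad \dot z=yz,\qquad \dot y=y(1-u),\qquad \dot u=u(u+\eps),\\
\dot q=q(1-q)y,\qquad \dot w=w(1-w)(\eps+y).
\end{gathered}
\end{equation}
Note that $y>0$ and $u>0$ on $(0,x_0)$, whereas $y<0$ and $u<-\eps$ on $(x_0,\infty)$.

\begin{lem}\label{lem:psi}
Let $H=(1+rz)/(1+z)=(1-q)/(1-w)$ and $E=\dot H/H$. Then
\begin{equation}\label{eq:E}
E=w(\eps+y)-qy=\eps w-y(q-w)=\eps w(1-Q),\qquad\text{where }\ Q=\frac{x(1-r)^2}{\eps r(1+z)}.
\end{equation}
Moreover, $h'$ has the sign of $a+E$, which is also the sign of
\begin{equation}\label{eq:psi}
\Psi(x)=\Bigl(\frac az+br\Bigr)(1+z)-x(1-r)^2.
\end{equation}
\end{lem}
\begin{proof}
The first two expressions for $E$ follow from (\ref{eq:rules}), and the third from
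\[
q-w=\frac{z(1-r)}{(1+z)(1+rz)}.
\]
As $h=h_1H$, we have $\dot h/h=a+E$. Reducing to a common denominator gives
\[
a+E=\frac{z\,\Psi}{(1+z)(1+rz)}.\qedhere
\]
\end{proof}

We shall need two standard tools. The first holds because there is a local maximum between any two strict local minima.
\begin{lem}\label{lem:valley}
Let $V$ be real analytic on an open subinterval of $(0,\infty)$. If $\ddot V>0$ wherever $\dot V=0$, then $V$ has shape $\dn$, $\up$ or $\dn\up$.
\end{lem}
The second is Laguerre's extension of Descartes' rule of signs.
\begin{thm}[see Part V, Chapter 1, in P\'olya and Szeg\H{o}~\cite{PS76}]\label{thm:descartes}
Let $\lambda_0<\lambda_1<\cdots$ tend to infinity, and let $\sum_j c_jx^{\lambda_j}$ converge absolutely for $0<x<\rho$, where the $c_j$ are real and not all zero. The number of zeros of the sum in $(0,\rho)$ does not exceed the number of sign changes of the sequence $(c_j)$.
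\end{thm}

\section{Components with nondecreasing failure rates}
Throughout this section $a\geq0$, so that $b>0$. We have $\Psi(x_0)>0$, and for $x\ne x_0$ the sign of $\Psi$ is that of $J-1$, where
\begin{equation}\label{eq:J}
J(x)=\frac{a+a/z+br+brz}{x(1-r)^2}.
\end{equation}
The next result shows that the failure rate can decrease on at most one interval on each side of $x_0$.

\begin{prop}\label{prop:J}
Let $a\geq0$. On each of the intervals $(0,x_0)$ and $(x_0,\infty)$, the function $J$ has shape $\dn$, $\up$ or $\dn\up$.
\end{prop}
\begin{proof}
Write $J=J_1+J_2+J_3+J_4$, following the four terms in the numerator of (\ref{eq:J}), and put $\omega_i=J_i/J$. These weights are nonnegative and add up to one. By (\ref{eq:rules}),
\[
\dot J_i=(2u-1+\xi_i)J_i,\qquad (\xi_1,\xi_2,\xi_3,\xi_4)=(0,\,-y,\,\eps,\,\eps+y).
\]
Furthermore, $\dot\xi_i=(1-u)\xi_i$ for $i=1,2$, and $\dot\xi_i=(1-u)(\xi_i-\eps)$ for $i=3,4$.

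Consider a point where $\dot J=0$. There the mean $m=\sum\omega_i\xi_i$ equals $1-2u$. With $\sigma^2=\sum\omega_i(\xi_i-m)^2$ and $P=\omega_3+\omega_4\in[0,1]$, a second differentiation gives
\begin{equation}\label{eq:Jdd}
\frac{\ddot J}{J}=\sigma^2+2u(u+\eps)+(1-u)(m-\eps P).
\end{equation}
By Lemma~\ref{lem:valley}, it suffices to show that this is positive.
\begin{description}
\item[Case 1: $x>x_0$.] Here $u<-\eps$. Hence $u(u+\eps)>0$, $1-u>0$ and $m>1+2\eps>\eps P$, so (\ref{eq:Jdd}) is positive.

\item[Case 2: $x<x_0$ and $u>1$.] Both $1-u$ and $m-\eps P$ are negative, and (\ref{eq:Jdd}) is again positive.

\item[Case 3: $x<x_0$ and $0<u\leq1$.] Since $y>0$, none of the $\xi_i$ belongs to $(0,\eps)$. Thus $\xi_i^2\geq\eps\xi_i$ for every $i$, and $\sigma^2\geq m(\eps-m)$. Using $P\leq1$ and $1-u-m=u$, we get
\[
\frac{\ddot J}{J}\geq m(\eps-m)+2u(u+\eps)+(1-u)(m-\eps)
=u(m-\eps)+2u(u+\eps)=u(1+\eps)>0.\qedhere
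\]
\end{description}
\end{proof}

\begin{prop}\label{prop:ifr}
Let $1<\beta_1<\beta_2$. The shape of $h$ is $\up$, $\up\dn\up$ or $\up\dn\up\dn\up$, and each of these occurs for suitable $x_0$ and $z_0$.
\end{prop}
\begin{proof}
Now $0<a<1$, and $J$ tends to $+\infty$ at $0$, at $x_0$ and, because of the term $a/z$, at infinity. By Proposition~\ref{prop:J}, the sign variation of $\Psi$ on each side of $x_0$ is ``$+$'' or ``$+,-,+$''. This leaves the three stated shapes.

To obtain $\up$, fix $x_0$. The supremum of $zx(1-r)^2$ is finite and proportional to $z_0$. For small $z_0$ it is less than $a$, and then $J>1$ everywhere.

To obtain $\up\dn\up$, fix $x_0<a$, so that $J>a/x>1$ on $(0,x_0)$. For $z_0\geq1$ there is a unique $x_*>x_0$ at which $z=1$, and
\begin{equation}\label{eq:Jstar}
J(x_*)=\frac{2\bigl(a+br(x_*)\bigr)}{x_*\bigl(1-r(x_*)\bigr)^2}.
\end{equation}
As $z_0\to\infty$ we have $x_*\to\infty$, hence $J(x_*)\to0$.

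To obtain $\up\dn\up\dn\up$, take $z_0=1$ and let $x_0\to\infty$. Then $J(2)\to a(1+e^{-2})/2<1$. Also $r(x_*)=1+\eps$ and $x_*\to\infty$, so (\ref{eq:Jstar}) tends to zero.
\end{proof}

\begin{prop}\label{prop:exp}
Let $1=\beta_1<\beta_2$. As $x_0$ and $z_0$ vary, the shapes taken by $h$ are exactly $\up\dn$ and $\up\dn\up\dn$ if $\beta_2<2$; $\up\dn$ and $\dn\up\dn$ if $\beta_2=2$; and $\dn\up\dn$ if $\beta_2>2$.
\end{prop}
\begin{proof}
Here $a=0$, $b=\eps=\beta_2-1$ and
\[
J(x)=\frac{\eps\,x^{\eps-1}(1+z)}{x_0^{\eps}\,(1-r)^2}.
\]
This function is positive and tends to $+\infty$ at $x_0$ and to $0$ at infinity. By Proposition~\ref{prop:J} it decreases on $(x_0,\infty)$, where $\Psi$ therefore has sign variation ``$+,-$''. It remains to look at $(0,x_0)$.

If $\eps>1$, then $J(0^+)=0$, so $J$ increases and the sign variation is ``$-,+$''.

If $\eps=1$, the formula shows that $J$ increases from $(1+z_0)/x_0$. The sign variation is ``$-,+$'' when $1+z_0<x_0$, and ``$+$'' otherwise.

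If $\eps<1$, then $J(0^+)=+\infty$ and the sign variation is ``$+$'' or ``$+,-,+$''. The first occurs for $x_0<\eps$, because $J>\eps/x_0$ on $(0,x_0)$. The second occurs for $z_0=1$ and large $x_0$, because $J(2)\to0$ as $x_0\to\infty$.
\end{proof}

\section{One decreasing and one increasing failure rate}
In this section $\beta_1<1<\beta_2$. Put
\[
c=-a=\frac{1-\beta_1}{\beta_1},
\]
so that $0<c<\eps$ and $\Psi$ has the sign of $E-c$. We have $E\leq\eps w$ by (\ref{eq:E}), and $w\to0$ both at $0$ and at infinity. Hence $\Psi$ is negative near both ends, and the shape of $h$ is determined by the number of downcrossings of $\Psi$. We count these separately on each side of $x_0$.

For $x\ne x_0$ we have $uQ=(1-q)y$, and (\ref{eq:rules}) gives
\begin{align}
\dot Q&=gQ,\qquad\text{where }\ g=1-\eps-2u-qy,\label{eq:g}\\
\dot g&=-G,\qquad\text{where }\ G=2u(u+\eps)+qy\,(1-u+uQ),\label{eq:G}\\
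\dot E&=\eps w\bigl[(1-w)(\eps+y)(1-Q)-gQ\bigr].\label{eq:Edot}
\end{align}

\begin{prop}\label{prop:right}
The function $\Psi$ has at most one downcrossing in $[x_0,\infty)$.
\end{prop}
\begin{proof}
As $Q$ has a double zero at $x_0$, we have $\dot E=\eps^2w(1-w)>0$ at that point, so it is not a downcrossing. For $x>x_0$ write
\[
\Psi=r(1+z)(b-T),\qquad T=T_1+T_2,\qquad T_1=\frac{c}{rz},\qquad T_2=\eps Q.
\]
Then $\dot T=-(\eps+y)T_1+gT_2$. Since $u<-\eps$ and $y<0$,
\[
g>-\eps-2u=|u|+|u+\eps|,
\]
so $g>0$ and $g^2>2u(u+\eps)$.

At a zero of $\dot T$ we must therefore have $y>-\eps$, and consequently $1-u+uQ=1-u+(1-q)y>1$. At such a point,
\[
\frac{\ddot T_1}{T_1}=(\eps+y)^2-y(1-u)>0,\qquad
\frac{\ddot T_2}{T_2}=g^2-2u(u+\eps)-qy\,(1-u+uQ)>0.
\]
By Lemma~\ref{lem:valley}, the shape of $T$ on $(x_0,\infty)$ is $\dn$, $\up$ or $\dn\up$. Thus $b-T$ has at most one downcrossing there.
\end{proof}

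To the left of $x_0$ we work with $E$ instead. The idea is to compute the direction in which $\dot E$ crosses zero, and to use the equation $\dot E=0$ itself to express this direction through a monotone function.

\begin{prop}\label{prop:left}
The function $\Psi$ has at most one downcrossing in $(0,x_0)$.
\end{prop}
\begin{proof}
Recall that $y>0$, $u>0$ and $0<H<1$ on $(0,x_0)$.
\begin{description}
\item[{\rm\textit{Step 1. Localization.}}]
Let $\mathcal I=\{x\in(0,x_0):\ g>0,\ Q<1\}$. At a downcrossing, $E=c>0$ and $\dot E\leq0$. The first condition gives $Q<1$, and (\ref{eq:Edot}) then gives $g>0$. So every downcrossing in $(0,x_0)$ belongs to $\mathcal I$.

The function $u$ increases on $(0,x_0)$. Where $u<1$ we have $G>0$, so $g$ decreases, and where $u\geq1$ we have $g<0$. Hence $\{g>0\}$ is an initial subinterval of $(0,x_0)$, on which $Q$ increases by (\ref{eq:g}). It follows that $\mathcal I$ is an open interval, which we may assume to be nonempty. On $\mathcal I$,
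\begin{equation}\label{eq:onI}
2u+\eps<1,\qquad 0<g<1-u,\qquad G>0,\qquad E>0.
\end{equation}

\item[{\rm\textit{Step 2. The direction of the crossings.}}]
On $\mathcal I$, the sign of $\dot E$ is that of $1-R$, where
\[
R=\frac{gQ}{(1-w)(\eps+y)(1-Q)}=\frac{g\,y\,H}{u(\eps+y)(1-Q)}.
\]
Differentiating the second expression,
\[
\frac{\dot R}{R}=-\frac Gg+\frac{\eps(1-u)}{\eps+y}+E-(u+\eps)+\frac{gQ}{1-Q}.
\]
Suppose that $R=1$ at some point. The first expression for $R$ and (\ref{eq:E}) give
\[
E+\frac{gQ}{1-Q}=w(\eps+y)-qy+(1-w)(\eps+y)=\eps+uQ,
\]
while the second gives $u(\eps+y)(1-Q)=gyH$. Therefore
\begin{equation}\label{eq:S}
R=1\ \Longrightarrow\ (\eps+y)\dot R=S,\qquad\text{where }\ S=\eps(1-u)-\frac{G(\eps+y)}{g}-gyH.
\end{equation}

\item[{\rm\textit{Step 3. The function $S$ is strictly decreasing on $\mathcal I$.}}]
The logarithmic derivative of $qy$ is $1-u+uQ$, so
\[
\dot G=2u(u+\eps)(2u+\eps)+qy\bigl[(1-u+uQ)^2-u(u+\eps)(1-Q)+ugQ\bigr].
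\]
By (\ref{eq:onI}), $u(u+\eps)<(1-u)^2$. Hence the bracket is positive and $\dot G>0$. Next,
\[
-\dot S=\eps\dot u+\Bigl(\frac{\dot G}{g}+\frac{G^2}{g^2}\Bigr)(\eps+y)
+Gy\Bigl(\frac{1-u}{g}-H\Bigr)+gyH(1-u+E).
\]
All four terms are positive, by (\ref{eq:onI}) and $H<1$.

\item[{\rm\textit{Step 4. Conclusion.}}]
If $E-c$ had two downcrossings in $\mathcal I$, then $\dot E$ would take the signs ``$-,+,-$'' at three successive points of $\mathcal I$, and $R-1$ the signs ``$+,-,+$''. There would then be $x'<x''$ in $\mathcal I$ with $R(x')=R(x'')=1$ and $\dot R(x')\leq0\leq\dot R(x'')$. By (\ref{eq:S}), $S(x')\leq0\leq S(x'')$, contradicting Step~3.\qedhere
\end{description}
\end{proof}

We now decide for which shape parameters a downcrossing to the left of $x_0$ is possible.

\begin{prop}\label{prop:nec}
If $\Psi$ has a downcrossing in $(0,x_0)$, then $\sqrt\eps+\sqrt c<1$ and $x_0>\eps c$.
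\end{prop}
\begin{proof}
At the downcrossing, put
\[
s=\frac{\eps wQ}{1-w}=\frac{y(q-w)}{1-w}.
\]
Since $0<w<q<1$, we have $0<s<qy<y<x_0$. In particular, $g<1-\eps-s$. Using $\eps w(1-Q)=E=c$ in (\ref{eq:Edot}),
\[
0\geq\frac{\dot E}{1-w}=c(\eps+y)-gs>c(\eps+s)-(1-\eps-s)s.
\]
Dividing by $s$ and rearranging,
\[
1>\eps+c+s+\frac{\eps c}{s}\geq\bigl(\sqrt\eps+\sqrt c\bigr)^2.
\]
The first of these inequalities also gives $\eps c<s<x_0$.
\end{proof}

\begin{prop}\label{prop:suff}
If $\sqrt\eps+\sqrt c<1$, then $h$ has shape $\dn\up\dn\up\dn$ for suitable $x_0$ and $z_0$.
\end{prop}
\begin{proof}
Fix $K>0$, take $z_0=Kx_0^{\eps}$ and let $x_0\to\infty$. For each fixed $x$ we have $r\to0$, $z\to\infty$ and $rz\to Kx^\eps e^x$, so
\begin{equation}\label{eq:limit}
\Psi(x)\longrightarrow a-x+bKx^{\eps}e^{x}.
\end{equation}
The limit has the sign of $K-k(x)$, where $k(x)=b^{-1}(x+c)x^{-\eps}e^{-x}$. Now
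\[
\frac{\dot k}{k}=\frac{x}{x+c}\Bigl(1-\eps-c-x-\frac{\eps c}{x}\Bigr)
\]
is positive at $x=\sqrt{\eps c}$, and $k$ tends to $0$ at infinity. We can therefore choose $K$ and $x_1<x_2<x_3$ such that $k(x_1)<K<k(x_2)$ and $k(x_3)<K$. For large $x_0$, the signs of $\Psi$ at these three points are ``$+,-,+$''. As $\Psi$ is negative near infinity, it has at least two downcrossings. By Propositions~\ref{prop:right} and~\ref{prop:left} it has exactly two.
\end{proof}

\section{Classification of the failure rate shapes}
We can now state the main result.

\begin{thm}\label{thm:main}
Fix $0<\beta_1<\beta_2$. As $p\in(0,1)$ and $\eta_1,\eta_2>0$ vary, the failure rate of the mixture (\ref{eq:model}) takes exactly the following shapes:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}\hline
shape parameters & shapes of $h$\\ \hline
$\beta_2\leq1$ & $\dn$\\
$\beta_1<1<\beta_2$, and (\ref{eq:threshold}) fails & $\dn$,\quad $\dn\up\dn$\\
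$\beta_1<1<\beta_2$, and (\ref{eq:threshold}) holds & $\dn$,\quad $\dn\up\dn$,\quad $\dn\up\dn\up\dn$\\
$\beta_1=1$, $\beta_2<2$ & $\up\dn$,\quad $\up\dn\up\dn$\\
$\beta_1=1$, $\beta_2=2$ & $\up\dn$,\quad $\dn\up\dn$\\
$\beta_1=1$, $\beta_2>2$ & $\dn\up\dn$\\
$\beta_1>1$ & $\up$,\quad $\up\dn\up$,\quad $\up\dn\up\dn\up$\\ \hline
\end{tabular}
\end{center}
The condition in the second and third rows is
\begin{equation}\label{eq:threshold}
\sqrt{\beta_2-\beta_1}+\sqrt{1-\beta_1}<\sqrt{\beta_1}.
\end{equation}
In particular, there are eight shapes in all, and $h$ changes monotonicity at most four times.
\end{thm}
\begin{proof}
If $\beta_2\leq1$, then $a<b\leq0$ and $\Psi<0$. The last four rows are Propositions~\ref{prop:ifr} and~\ref{prop:exp}.

Let $\beta_1<1<\beta_2$. By Propositions~\ref{prop:right} and~\ref{prop:left}, the shape is $\dn$, $\dn\up\dn$ or $\dn\up\dn\up\dn$, and the last one requires a downcrossing in $(0,x_0)$. Since (\ref{eq:threshold}) is the inequality $\sqrt\eps+\sqrt c<1$, Propositions~\ref{prop:nec} and~\ref{prop:suff} show that this shape is attainable if and only if (\ref{eq:threshold}) holds.

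The other two shapes are always attainable. For fixed $x_0$, the supremum of $rz$ is finite and proportional to $z_0$. So for small $z_0$ we have $E\leq\eps w<c$ everywhere, and the shape is $\dn$. Finally, take $x_0=\eps c$. By Proposition~\ref{prop:nec} there is no downcrossing in $(0,x_0)$. Moreover, $E(x_0)=\eps q(x_0)\geq\eps z_0/(1+z_0)$, which exceeds $c$ for large $z_0$. The shape is then $\dn\up\dn$.
\end{proof}

\begin{rem}\label{rem:equal}
No new shape appears when $\beta_1=\beta_2$ and $\eta_1\neq\eta_2$. In this case $\eps=u=0$, $a=b$, and $r\neq1$ is constant, while (\ref{eq:rules}) and the sign rule (\ref{eq:psi}) remain valid. If $a\leq0$, then $\Psi<0$. If $a>0$, the right-hand side of (\ref{eq:Jdd}) equals $\sigma^2+1$, and $J$ is infinite at both ends, so the shape is $\up$ or $\up\dn\up$. This is the situation studied by Wondmagegnehu~\cite{Wo04}.
\end{rem}

Proposition~\ref{prop:J} holds for every $a\geq0$, although only $a<1$ arises from (\ref{eq:model}). The value $a=1$ corresponds to the Gompertz family.

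\begin{cor}
Consider a mixture of two lifetimes with failure rates $\lambda_ie^{\theta_it}$, $t\geq0$, where $\lambda_1,\lambda_2>0$ and $0<\theta_1<\theta_2$. The shape of its failure rate is a final segment of $\up\dn\up\dn\up$.
\end{cor}
\begin{proof}
Put $x=(\lambda_1/\theta_1)e^{\theta_1t}$ and $\eps=\theta_2/\theta_1-1$. The first failure rate is $\theta_1x$, and the ratios $r$ and $z$ have the form (\ref{eq:rz}) for suitable $x_0$ and $z_0$. Lemma~\ref{lem:psi} therefore applies with $a=1$, on the interval $x>\lambda_1/\theta_1$. As in Proposition~\ref{prop:ifr}, $\Psi$ has at most four sign changes on $(0,\infty)$ and is eventually positive.
\end{proof}

The classification also restricts the mean residual life $M(t)=\int_t^\infty\Fb(s)\,ds\big/\Fb(t)$, through the known relation between its turning points and those of $h$ (see Tang et al.~\cite{TLC99}).

\begin{cor}
For the mixture (\ref{eq:model}), the shape of $1/M$ is a final segment of the shape of $h$. In particular, $M$ changes monotonicity at most four times.
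\end{cor}
\begin{proof}
The derivative of $1/M$ has the sign of $N(t)=\Fb(t)-h(t)\int_t^\infty\Fb(s)\,ds$. We have $N'(t)=-h'(t)\int_t^\infty\Fb(s)\,ds$, and $N$ tends to $0$ at infinity. By Rolle's theorem, $N$ has no more sign changes than $h'$, and the two functions have the same sign near infinity.
\end{proof}

\section{Shapes of the density}
Since $f=p\,h_1e^{-x}(1+rz)$, we have $\dot f/f=a-x+w(\eps+y)$. Writing $v=xr$, it follows that $f'$ has the sign of
\begin{equation}\label{eq:phi}
\Phi(x)=a-x+rz\,(b-v).
\end{equation}
We count its zeros by isolating the mixing weight, a device familiar from the study of normal mixtures (see Robertson and Fryer~\cite{RF69}).

\begin{thm}\label{thm:density}
The shapes taken by the density of the mixture (\ref{eq:model}) are exactly
\[
\dn,\qquad \up\dn,\qquad \dn\up\dn,\qquad \up\dn\up\dn,\qquad \dn\up\dn\up\dn.
\]
The last one requires $\beta_1<1<\beta_2<2\beta_1$. It occurs, for suitable $p,\eta_1,\eta_2$, whenever $\beta_1<1<\beta_2$ and (\ref{eq:threshold}) holds.
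\end{thm}
\begin{proof}
If $b\leq0$, then $\Phi<0$ and the shape is $\dn$. Assume that $b>0$, and let $x_b$ be the point where $v=b$. If $x_b=a$, the shape is $\up\dn$. Otherwise, all the zeros of $\Phi$ lie in the open interval with endpoints $\max(a,0)$ and $x_b$, and they are the zeros of
\[
L(x)=\log\frac{rz\,(b-v)}{x-a}.
\]
As $\dot v=(1+\eps)v$, we have $\dot L=A-B$, where
\[
A=\eps+x-\frac{x}{x-a},\qquad B=v+\frac{(1+\eps)v}{b-v}.
\]
For $x<x_b$ we can expand $B=\sum_{j\geq1}d_jx^{j(1+\eps)}$, with all $d_j>0$.
\begin{description}
\item[Case 1: $0\leq a<x_b$.] On $(a,x_b)$, the function $A=\eps+x-1-a/(x-a)$ is concave in $x$ and $B$ is strictly convex. So $\dot L$ has at most two zeros.

\item[Case 2: $x_b<a$.] On $(x_b,a)$, the function $A=\eps+x+x/(a-x)$ is a power series in $x$ with positive coefficients, so $\log A$ is convex in $\log x$. We can have $A=B$ only where $B>0$, that is, where $v>b+1+\eps$. There
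\[
\log B=\log v+\log\Bigl(1-\frac{1+\eps}{v-b}\Bigr)
\]
is strictly concave in $\log x$, because $\log v$ is affine and $1/(v-b)=\sum_{j\geq0}b^jv^{-j-1}$ is strictly convex in $\log x$. Again $\dot L$ has at most two zeros.

\item[Case 3: $a=-c<0$.] On $(0,x_b)$,
\[
(x+c)\dot L=\eps c+(\eps+c-1)x+x^2-(x+c)\sum_{j\geq1}d_jx^{j(1+\eps)}.
\]
If $\eps<1$, the four smallest exponents are $0<1<1+\eps<2$. The coefficients at $0$, $1+\eps$ and $2$ have signs ``$+,-,+$'', and all later coefficients are negative. Whatever the coefficient of $x$, there are three sign changes. If $\eps\geq1$, the first two coefficients are positive and all those with exponent larger than $2$ are negative, so there is one sign change. By Theorem~\ref{thm:descartes}, $\dot L$ has at most three zeros, and at most one if $\eps\geq1$.
\end{description}
By Rolle's theorem, $\Phi$ has at most four zeros, and four only if $a<0<b$ and $\eps<1$. As $\Phi$ is negative near infinity, this proves that no other shapes are possible, and gives the necessary condition for the last one.

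We have already met $\dn$ and $\up\dn$. For $\dn\up\dn$, take $a<0<b$ and $\eps\geq1$, fix $x_0$, and choose $z_0$ so large that $\Phi(x_b/2)>0$. For the remaining shapes, note that $\Phi$ has the same limit (\ref{eq:limit}) as $\Psi$ when $z_0=Kx_0^\eps$ and $x_0\to\infty$. If $0<a<1$ and $K$ is small, this limit is positive near $0$, negative at $x=2$ and positive for large $x$, which yields $\up\dn\up\dn$. If $a<0<b$ and (\ref{eq:threshold}) holds, the choice of $K$ made in Proposition~\ref{prop:suff}, together with $\Phi(0^+)=a<0$, yields $\dn\up\dn\up\dn$.
\end{proof}

\begin{ex}
Consider
\[
\Fb(t)=\frac{1}{321}\exp\bigl(-t^{10/11}\bigr)+\frac{320}{321}\exp\Bigl(-\frac{t^{12/11}}{120}\Bigr).
\]
Here $\eps=1/5$, $b=c=1/10$, $r=x^{1/5}/100$ and $z_0=320$. At $x=1/32$, $1$ and $3$, the values of $\Phi$ are approximately $0.03$, $-0.32$ and $1.76$, and those of $\Psi$ are approximately $0.03$, $-0.22$ and $4.74$. Both the density and the failure rate therefore have shape $\dn\up\dn\up\dn$. Counting the pole at the origin, this mixture of two Weibull densities has three modes.
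\end{ex}

\end{document}
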